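\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cla}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}\newcommand{\cD}{\mathcal D}
\newcommand{\RT}{\mathcal{RT}}\newcommand{\BM}{\mathrm{BM}^1}
\newcommand{\uu}{\mathrm{uu}}\newcommand{\st}{\mathrm{ss}}
\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Nonhyperbolic ergodic measures: universality]{Nonhyperbolic ergodic measures with full support: universality and the sharp entropy threshold}
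\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a $C^1$-open and dense set of robustly transitive nonhyperbolic diffeomorphisms that are partially hyperbolic with one-dimensional centre. Let $H$ be the supremum of the entropies of the nonhyperbolic ergodic measures of such a map. We prove that every aperiodic ergodic system of entropy less than $H$ is isomorphic to a nonhyperbolic measure with full support. In particular, there are fully supported nonhyperbolic Bernoulli measures of every entropy in $(0,H)$. The inequality cannot be relaxed: we construct a smooth diffeomorphism of $\TT^3$, satisfying our hypotheses, which has no nonhyperbolic ergodic measure of entropy $H$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: \emph{Which measure preserving systems occur as nonhyperbolic ergodic measures of a robustly transitive diffeomorphism, and which of them occur with full support?}

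Since \cite{GIKN,KN} it has been known that ergodic measures with a zero Lyapunov exponent can persist under perturbation. Bonatti, D\'\i az and Kwietniak \cite{BDK} showed that, open and densely among robustly transitive nonhyperbolic diffeomorphisms with one-dimensional centre, one of these measures has both full support and positive entropy. Their construction prescribes neither the entropy nor the isomorphism class of the measure. We show that both can be prescribed. Here is a short form of our results; Theorems~\ref{t.main}, \ref{t.borel} and \ref{t.example} give the details.

\begin{theorem*}
Let $f$ belong to a suitable $C^1$-open and dense subset of the class considered in \cite{BDK}, and let $H>0$ be the supremum of the entropies of its nonhyperbolic ergodic measures. For every aperiodic ergodic system $\mathbf X$ of entropy less than $H$ there is an $f$-invariant measure $\mu$ such that
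\begin{enumerate}
\item $(f,\mu)$ is isomorphic to $\mathbf X$,
\item $\mu$ has full support,
\item $\mu$ is nonhyperbolic.
\end{enumerate}
For some such $f$, every nonhyperbolic ergodic measure has entropy less than $H$.
\end{theorem*}

\subsection{Precise results for robustly transitive diffeomorphisms}
Let $M$ be a closed connected manifold. We consider $C^1$-diffeomorphisms $f$ with a partially hyperbolic splitting $TM=E^{\st}\oplus E^{\mathrm c}\oplus E^{\uu}$ into nontrivial bundles, with $\dim E^{\mathrm c}=1$. As in \cite{BDK}, $\RT(M)$ is the open set of those which are robustly transitive and have hyperbolic periodic points of different indices. We write $W^{\uu}_r(x)$ and $W^{\st}_r(x)$ for the discs of radius $r$ in the strong leaves through $x$.

Intervals of time are always intervals of integers. For a finite interval $J$ and an invariant probability measure $\mu$ put
\[
\varphi(x)=\log\|Df|_{E^{\mathrm c}(x)}\|,\qquad S_J(x)=\sum_{j\in J}\varphi(f^jx),\qquad \chi(\mu)=\int\varphi\,d\mu ,
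\]
and $S_n=S_{[0,n)}$. An ergodic $\mu$ is \emph{nonhyperbolic} if $\chi(\mu)=0$. Let $\alpha_{\min}$ and $\alpha_{\max}$ be the extreme values of $\chi$, and let
\[
H(\alpha)=\sup\{h(\mu):\mu\text{ ergodic},\ \chi(\mu)=\alpha\}.
\]

\begin{defn}
The class $\cS(M)$ consists of the diffeomorphisms $f$ as above such that:
\begin{itemize}
\item[(M)] every strong stable leaf and every strong unstable leaf is dense;
\item[(SH)] there are $\lambda,C>0$ such that each $W^{\uu}_1(x)$ contains a point $y$ with $S_J(y)\ge\lambda|J|-C$ for all $J\subset[0,\infty)$, and each $W^{\st}_1(x)$ contains a point $y$ with $S_J(y)\le C-\lambda|J|$ for all $J\subset(-\infty,0]$.
\end{itemize}
\end{defn}

The second condition is the property SH of Pujals and Sambarino \cite{PS}, for $f$ and for $f^{-1}$. The class $\cS(M)$ contains the class $\BM(M)$ of \cite{DGZ,DGRZ}, defined by (M) and the existence of blender-horseshoes of both types. By a recent theorem of Crovisier and Potrie \cite{CP}, it therefore \emph{contains a $C^1$-open and dense subset of $\RT(M)$}; see Section~\ref{s.rt}. For $f\in\cS(M)$ one has $\alpha_{\min}<0<\alpha_{\max}$.

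By a \emph{system} we mean an invertible measure preserving transformation of a standard probability space.

\begin{thm}\label{t.main}
Let $f\in\cS(M)$ and $\alpha\in(\alpha_{\min},\alpha_{\max})$, for instance $\alpha=0$. Then $H(\alpha)>0$. Every aperiodic ergodic system $\mathbf X$ with $h(\mathbf X)<H(\alpha)$ is isomorphic to $(M,f,\mu)$ for some $\mu$ with full support and $\chi(\mu)=\alpha$. Moreover, every ergodic $\nu$ with $\chi(\nu)=\alpha$ and $h(\nu)\ge h(\mathbf X)$ is a weak$^*$ limit of such measures $\mu$.
\end{thm}

\begin{coro}\label{c.bern}
In this setting there are fully supported Bernoulli measures with exponent $\alpha$ and any entropy in $(0,H(\alpha))$. Every ergodic measure with exponent $\alpha$ is a limit of such measures, both weak$^*$ and in entropy.
\end{coro}

Many measures can be realised by a single map.

\begin{thm}\label{t.borel}
Let $f$ and $\alpha$ be as above. Let $T$ be a Borel automorphism without periodic points of a standard Borel space $Y$, all of whose ergodic probability measures have entropy less than $H(\alpha)$. There are an invariant Borel set $Y'\subset Y$, of full measure for every invariant probability, and a Borel injection $\pi\colon Y'\to M$ with $\pi\circ T=f\circ\pi$, which sends every ergodic probability to a fully supported measure with exponent $\alpha$.
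\end{thm}

Entropies above $H(\alpha)$ are excluded by definition. The value $H(\alpha)$ itself cannot be included in general, even if one gives up full support and control of the isomorphism class.

\begin{thm}\label{t.example}
There is a $C^\infty$ diffeomorphism $F\in\cS(\TT^3)\cap\RT(\TT^3)$ all of whose nonhyperbolic ergodic measures have entropy strictly less than $H(0)$.
\end{thm}

For this $F$ the answer to our question is complete: an aperiodic ergodic system is isomorphic to a nonhyperbolic measure if and only if its entropy is less than $H(0)$, and then the measure can be taken with full support.

\begin{rem}
We do not decide whether $H(0)$ is attained for a generic $f\in\RT(M)$, and we say nothing about the exponents $\alpha_{\min}$ and $\alpha_{\max}$.
\end{rem}

\subsection{Previous results on nonhyperbolic ergodic measures}
In $\RT(M)$, positive entropy was obtained in \cite{BBD}, full support in \cite{BDB}, and both together in \cite{BDK}. Approximation of nonhyperbolic measures by horseshoes was established in \cite{DGS,YZ}. For skew products with circle fibres, D\'\i az, Gelfert and Rams \cite{DGR1} built nonhyperbolic ergodic measures of almost maximal entropy, and anticipated that full support could be added. In \cite{DGR2} they obtained loosely Bernoulli measures with zero exponent for elliptic cocycles.

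The closest result is due to D\'\i az, Gelfert, Rams and Zhang \cite{DGRZ}. For $f\in\BM(M)$ they realise every entropy in $[0,H(\alpha))$ along paths of ergodic measures with exponent $\alpha$. They also show, completing \cite{DGZ}, that $H(0)$ is the topological entropy of the set of points with zero centre exponent. Crispim and D\'\i az \cite{CD} proved that certain aperiodic rank-one measures are dense among the ergodic measures with exponent $\alpha$. Theorem~\ref{t.main} passes from prescribing the entropy to prescribing the isomorphism class, adds full support, and gives density for each aperiodic ergodic zero entropy system separately. It does not recover the paths of \cite{DGRZ}.

\subsection{Comparison of constructions}
We keep the idea of \cite{GIKN,BDB} of correcting the exponent along sparse tails. In \cite{DGR1,DGRZ} the successive measures converge in a Feldman--Katok sense, which allows time to be inserted and so does not retain the isomorphism class. Our tails overwrite a part of the orbit instead, and the information they destroy is stored elsewhere in the same block.

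Successive approximate embeddings of this kind are the method of Burguet \cite{Bur} and of Chandgotia and Meyerovitch \cite{CM}, who extended the universality theorems of Krieger \cite{Kr} and of Quas and Soo \cite{QS}. Those results require specification-like hypotheses and do not prescribe an exponent. Here we can only concatenate orbit segments along which the centre is not expanded. We therefore approach the exponent from below and keep this property at every stage. The expanding tails also serve as markers for decoding.

In Theorem~\ref{t.example} the exponent is cancelled by exchanging the two invariant directions of a matrix cocycle, as in the Ma\~n\'e--Bochi argument \cite{Bo}. The exchange has a sublinear cost in entropy, in the spirit of Hofbauer's potentials \cite{Hof}.

\subsection*{Organisation of the paper}
Section~\ref{s.tame} explains how to concatenate orbit segments. Section~\ref{s.blocks} builds a hierarchy of blocks, and Section~\ref{s.embed} turns it into an embedding. Theorems~\ref{t.main} and \ref{t.borel} are proved in Section~\ref{s.rt}, and Theorem~\ref{t.example} in Section~\ref{s.example}.

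\section{Tame segments and rich sets}\label{s.tame}

In Sections \ref{s.tame}--\ref{s.embed} we fix $f\in\cS(M)$. A change of metric adds a coboundary to $\varphi$, so we may use an adapted metric \cite{Gou}. Then $f$ contracts strong stable leaves and $f^{-1}$ contracts strong unstable leaves by a factor $\vartheta<1$, and $\|Df|_{E^{\st}}\|\le e^{\varphi}$. We assume $\lambda\le1$, put $\Lambda=\max\{1,2\|\varphi\|_\infty\}$, and let $\omega$ be the modulus of continuity of $\varphi$. By iteration, (SH) holds for discs of any radius $\eps$, with the same $\lambda$ and a constant $C(\eps)$.

\subsection{Concatenation}
We write $(z,n)$ for the orbit segment $z,\dots,f^{n-1}z$. It is \emph{$\beta$-tame} if $S_j(z)\le\beta n$ for $0\le j\le n$. For $\gamma\in(0,1]$ put $\beta(\gamma)=\lambda\gamma/20$.

\begin{lem}\label{l.reach}
Given $\gamma$ and $\eps>0$, the following holds for all large $n$. If $(z,n)$ is $\beta(\gamma)$-tame, $g\ge\gamma n$ is an integer and $y\in M$, then there is $y'\in W^{\uu}_\eps(y)$ with $d(f^{g+j}y',f^jz)\le\eps$ for $0\le j<n$.
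\end{lem}

\begin{proof}
Let $\beta=\beta(\gamma)$ and $C=C(\eps/2)$, and take $z'\in W^{\st}_{\eps/2}(z)$ as in (SH). Since $\sum_{i<n}\omega(\vartheta^i\eps)=o(n)$, the segment $(z',n)$ is $2\beta$-tame for large $n$. Let $m\ge\gamma n/2$ and $w=f^{-m}z'$. Then
\begin{equation}\label{e.pliss}
S_i(w)+\beta i\le C\qquad(0\le i\le m+n).
\end{equation}
For $i\le m$ this follows from (SH). For $i>m$ the left side is at most $C-(\lambda-\beta)m+3\beta n\le C$.

By \cite[Theorem 5.5]{HPS} there is a continuous, locally invariant family of $C^1$ plaques, the plaque at $x$ being parametrised by $E^{\st}(x)\oplus E^{\mathrm c}(x)$ and tangent to this space at $x$. Give this space the maximum of the norms of the two components. The restriction of $Df$ then has norm $e^{\varphi(x)}$. Hence there is $\rho>0$ such that, on the plaque of radius $\rho$ at any $x$, the map $f$ multiplies the norm of the parameter by at most $e^{\varphi(x)+\beta}$. We take $\rho$ so small that these plaques have diameter at most $\eps/2$. By \eqref{e.pliss}, every point of the plaque $P$ of radius $\rho e^{-C}$ at $w$ stays $\eps/2$-close to the orbit of $w$ up to time $m+n$.

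By (M), transversality and compactness, all sufficiently large strong unstable discs meet all plaques of radius $\rho e^{-C}$. So there is $i_0$, depending only on $\gamma$ and $\eps$, such that $f^{i_0}W^{\uu}_\eps(y)$ meets $P$. Take $m=g-i_0$, which is at least $\gamma n/2$ for large $n$.
\end{proof}

\begin{lem}\label{l.concat}
Given $\gamma$ and $\eps>0$ there is $n_*$ with the following property. Let $(z_i,n_i)$, $1\le i\le r$, be $\beta(\gamma)$-tame segments with $n_i\ge n_*$. Let $t_0,\dots,t_r$ be integers with $t_1\ge t_0+\gamma n_1$ and $t_{i+1}\ge t_i+n_i+\gamma n_{i+1}$ for $i\ge1$. Then for every $y$ there is $y'$ such that
\[
d(f^jy',f^jy)\le\eps\quad(j\le t_0),\qquad d(f^{t_i+j}y',f^jz_i)\le\eps\quad(0\le j<n_i).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{l.reach}, with precision $(1-\vartheta)\eps/2$, successively at the times $t_0$, $t_1+n_1$, \dots, $t_{r-1}+n_{r-1}$. Each correction is made along a strong unstable leaf, so its effect decays by the factor $\vartheta$ per step into the past. The effects of the corrections at any earlier time thus add up to at most $\eps/2$.
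\end{proof}

The next points will be used both to synchronise blocks and to spread the support.

\begin{lem}\label{l.q}
There are points $q_k$, $k\ge1$, accumulating at every point of $M$, and constants $C_k$ such that
\[
\inf_{j\ge1}d(f^{-j}q_k,q_k)>0,\qquad S_J(q_k)\le C_k-\lambda|J|/2\quad\text{for all }J\subset(-\infty,0].
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of limit points of the backward orbit of a point given by the second half of (SH). On $\Gamma$ we have $S_J\le C-\lambda|J|$ for every $J$. By the first half of (SH), $\Gamma$ contains no strong unstable disc, so it is nowhere dense. Fix $q\in\Gamma$. By (M) the set $W^{\uu}(q)\setminus\Gamma$ is dense, and we choose the $q_k$ in it. The backward orbit of $q_k$ is asymptotic to that of $q$, while $q_k\notin\Gamma$. Both properties follow.
\end{proof}

The set $\Gamma$ also shows that $\alpha_{\min}<0$. By symmetry, $\alpha_{\max}>0$.

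\subsection{Rich sets}
Fix a sequence $(u_i)_{i\ge1}$ dense in the unit ball of $C(M)$ and put $\dist(\mu,\nu)=\sum_i2^{-i}|\int u_i\,d(\mu-\nu)|\le2$. Let $\mu_n(z)=\frac1n\sum_{j<n}\delta_{f^jz}$.

\begin{defn}
Let $h\ge0$. A compact convex set $\cK$ of invariant measures is \emph{$h$-rich} if for every $\beta>0$ there is $\rho>0$ such that, for infinitely many $n$, there is an $(n,\rho)$-separated set of at least $e^{hn}$ points $z$ for which $(z,n)$ is $\beta$-tame and $\dist(\mu_n(z),\cK)<\beta$.
\end{defn}

Let $\cK_0$ be the set of all invariant measures with $\chi=0$. By compactness, $\mu_n(z)$ is close to $\cK_0$ when $n$ is large and $|S_n(z)|/n$ is small.

\begin{lem}\label{l.rich}
\begin{enumerate}
\item If $\nu$ is ergodic and $\chi(\nu)\le0$, then $\{\nu\}$ is $0$-rich, and $h$-rich for every $h\in[0,h(\nu))$.
\item If $\cK_i$ is $h_i$-rich for $i=1,2$, $t\in[0,1]$ and $0\le h<(1-t)h_1+th_2$, then $(1-t)\cK_1+t\cK_2$ is $h$-rich, and the separated sets exist for all large $n$.
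\item $\cK_0$ is $h$-rich for some $h>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Birkhoff's theorem, the set of $z$ satisfying the two conditions has measure tending to $1$. By Katok's formula \cite[Theorem 1.1]{Ka}, if $h<h(\nu)$, $\rho$ is small and $n$ is large, every set of measure at least $1/2$ contains $e^{hn}$ points that are $(n,\rho)$-separated.

(2) Given $\beta$, choose in this order a small $\gamma$, a small $\beta'\le\beta(\gamma)$, a constant $\rho$ that works for $\beta'$ and both sets $\cK_i$, and a small $\eps<\rho/4$. Take large $n_i$ and corresponding $(n_i,\rho)$-separated sets $E_i$. For large $n$, fill the first $(1-t)n$ times of $[0,n)$ with intervals of length $\lceil\gamma n_1\rceil+n_1$, and the others with intervals of length $\lceil\gamma n_2\rceil+n_2$. Only boundedly many times are left over. Choose for each interval a point of the corresponding $E_i$. Lemma~\ref{l.concat} gives an orbit that $\eps$-shadows the chosen segments at the ends of these intervals.

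The resulting points are $(n,\rho/2)$-separated, and there are at least $e^{hn}$ of them if $\gamma$ is small. Their sums $S_j$, $j\le n$, are at most $(\beta'+\omega(\eps)+2\Lambda\gamma)n+O(1)\le\beta n$. Their empirical measures are $\beta$-close to $(1-t)\cK_1+t\cK_2$ if $\gamma,\beta',\eps$ are small.

(3) Take two distinct points $q,q'$ from Lemma~\ref{l.q}. Fix small $\gamma,\eps$ and a large $m$, and concatenate the segments $(f^{1-m}q,m)$ and $(f^{1-m}q',m)$ in all possible ways, with gaps $\lceil\gamma m\rceil$. For $n=r(m+\lceil\gamma m\rceil)$ this gives $2^r$ points that are $(n,d(q,q')/2)$-separated. Each segment with its gap contributes a negative sum, so the sums $S_j$, $j\le n$, are bounded above independently of $r$.

Now move each orbit at time $n$ inside $W^{\uu}_\eps$ to a point given by (SH). This preserves separation, with a smaller constant, and changes the sums up to time $n$ by $o(n)$. Stop at the first $n'\ge n$ with $S_{n'}\ge0$. Then $n'=O(n)$, all sums up to time $n'$ are at most $o(n)$, and $S_{n'}=o(n)$. A proportion at least $1/O(n)$ of the points have the same $n'$, which proves (3).
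\end{proof}

\section{A hierarchy of blocks}\label{s.blocks}

This section and the next prove the following result.

\begin{propo}\label{p.embed}
Let $\alpha\in(\alpha_{\min},0]$, and let $\cK$ be an $h$-rich set on which $\chi\equiv\alpha$. Let $(X,\sigma)$ be a subshift with $\htop(X)<h$, and let $\eps\in(0,1)$. There are an invariant Borel set $X'\subset X$ and a Borel injection $\pi\colon X'\to M$ with $\pi\circ\sigma=f\circ\pi$ such that, for every non-atomic ergodic measure $m$ on $X$, we have $m(X')=1$, and $\pi_*m$ has full support, exponent $\alpha$, and distance less than $\eps$ from $\cK$.
\end{propo}

\subsection{Constants, words and blocks}
Put $\Psi_J=S_J-\alpha|J|$. Then $S_J\le\Psi_J$ and $|\Psi_J|\le\Lambda|J|$. Fix $\htop(X)<h_0<h_1<h_2<h$, and $C_X$ such that $X$ has at most $C_Xe^{h_0n}$ words of length $n$. Fix $K$ with
\begin{equation}\label{e.K}
h_1(K-1)\ge h_0(K+2)+2 .
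\end{equation}
Let $\kappa=\lambda/(4\Lambda)$ and $Q=\lceil10\Lambda/\lambda\rceil$. For a small $\delta_0>0$ set
\[
\delta_k=(1-\kappa/2)^k\delta_0,\qquad d_k=8^{-k}\delta_0/4,\qquad e_k=\kappa d_k/100,\qquad \eps_k=(K+3)\sum_{j\ge k}\delta_j .
\]
We require $\eps_0\le\eps/10$, which implies $(K+3)\delta_0\le\kappa/8$.

At level $k$ we will choose a small $\gamma_k$, then a small $r_k$, and then an integer $N_k$ that is large compared with everything chosen before. Put $g_k=\lceil\gamma_kN_k\rceil$ and $s_k=Qg_k$. In particular, $N_k$ will be so large that $2\log(N_k+1)\le\delta_kN_k$, and that Lemma~\ref{l.concat} applies, with $\gamma_k/3$ and precision $r_k/4$, to segments of length at least $N_k-g_k$.

A \emph{$0$-word} is a word of $X$ of length $\ell\in[N_0,3N_0]$. For $k\ge1$, a \emph{$k$-word} is a word of $X$ of length $\ell\in[N_k,3N_k]$ together with a decomposition into $(k-1)$-words. Place it on $[0,\ell)$, and call the endpoints of these $(k-1)$-words \emph{cuts}. Let $a$ be the first cut with $a\ge K\delta_{k-1}\ell$, and $b$ the last cut with $b\le(1-\delta_{k-1})\ell$. The $(k-1)$-words in $[a,b)$ are \emph{kept}. The rest, $[0,a)\cup[b,\ell)$, is the \emph{zone}. It has at most $(K+2)\delta_{k-1}\ell$ elements.

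A \emph{$k$-block} is a pair $(z,\ell)$ with $z\in M$ and $\ell\in[N_k,3N_k]$. A point $y$ \emph{follows} it on $I=[t,t+\ell)$ if
\[
d(f^{t+j}y,f^jz)\le r_k\qquad(g_k\le j<\ell).
\]
The first $g_k$ times are left free for concatenation.

\begin{propo}\label{p.blocks}
One can assign to every $k$-word a $k$-block $(z,\ell)$ of the same length so that the following hold, where $y$ is any point that follows the block on $[0,\ell)$.
\begin{itemize}
\item[(B1)] The segment $(f^{g_k}z,\ell-g_k)$ is $\beta(\gamma_k/3)$-tame.
\item[(B2)] $-\delta_k\ell\le\Psi_{[0,\ell)}(y)\le-d_k\ell$.
\item[(B3)] If $y$ also follows on $[0,\ell)$ the block of another $k$-word, then the two $k$-words have the same underlying word of $X$.
\item[(B4)] If $k=0$, then $\dist(\mu_\ell(y),\cK)<\eps/2$. If $k\ge1$, then $y$ follows the blocks of all kept $(k-1)$-words on their intervals.
\end{itemize}
For $k\ge1$, moreover:
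\begin{itemize}
\item[(B5)] $d(f^{\ell-1-j}y,f^{-j}q_k)\le2r_k$ for $0\le j<s_k$, and $d(f^{-j}q_k,q_k)>4r_k$ for all $j\ge1$.
\item[(B6)] Each block has a \emph{tail}, an interval $[c,\ell-s_k-g_k)$ of length at least $s_k$, with the following property. Suppose a point follows $k$-blocks on consecutive intervals whose union contains an interval $W$ of length $s_k$. At this point, $S_W>\lambda s_k/2$ if $W$ lies in a tail, and $S_W<\lambda s_k/2$ if $W$ meets no tail.
\end{itemize}
\end{propo}

\subsection{Level zero}
Take an ergodic $\eta$ with $\chi(\eta)<\alpha$, and $t$ such that $\chi\equiv\alpha-\delta_0/2$ on $\cK'=(1-t)\cK+t\eta$. If $\delta_0$ is small, then $t<\eps/10$ and, by Lemma~\ref{l.rich}, $\cK'$ is $h_2$-rich with separated sets for all large $n$. Choose a small $\gamma_0$, a small $\beta\le\beta(\gamma_0/3)$, the corresponding $\rho$, a small $r_0<\rho/2$, and a large $N_0$.

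For $\ell\in[N_0,3N_0]$ let $\cD_\ell$ consist of the blocks $(f^{-g_0}z,\ell)$, where $z$ runs over the separated set for $n=\ell-g_0$. There are at least $e^{h_2(\ell-g_0)}\ge e^{h_1\ell}$ of them, and no point follows two of them on the same interval. They satisfy (B1). The empirical measure of a point following one of them is as close to $\cK'$ as we wish, so all of them satisfy (B2) and (B4). Assign distinct elements of $\cD_\ell$ to the $0$-words of length $\ell$. Then (B3) holds.

\subsection{The inductive step}
Let $k\ge1$. Choose $\gamma_k$ and $r_k$ so that
\[
10\Lambda(Q+2)\gamma_k\le e_k,\quad r_k\le r_{k-1}/8,\quad\omega(3r_k)\le e_k,\quad 4r_k<\inf_{j\ge1}d(f^{-j}q_k,q_k).
\]
Write $g=g_k$ and $s=s_k$, and fix a $k$-word of length $\ell$. For large $N_k$ we have $2\Lambda(Q+2)g\le e_k\ell/2$, and any quantity fixed before $N_k$ is negligible compared with $g$.

\smallskip\noindent\emph{Step 1: storing the zone.}
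The \emph{message} of the $k$-word is its set of cuts together with the two words of $X$ on its zone. For a given $\ell$ there are at most $(N_{k-1}+1)^{2\ell/N_{k-1}}\le e^{\delta_{k-1}\ell}$ sets of cuts. By \eqref{e.K}, the number of messages is at most
\[
C_X^2\,e^{(h_0(K+2)+1)\delta_{k-1}\ell}\le e^{h_1(K-1)\delta_{k-1}\ell}.
\]
The intervals $[g+iN_0,g+(i+1)N_0)$, $i\ge0$, contained in $[0,a)$ are called \emph{slots}. Those contained in $[0,K\delta_{k-1}\ell)$ depend only on $\ell$ and have total length at least $(K-1)\delta_{k-1}\ell$. So we can encode the messages injectively by placing elements of $\cD_{N_0}$ in these slots. Fill the other slots with arbitrary elements of $\cD_{N_0}$. By (B1) and Lemma~\ref{l.concat}, some $y_1$ follows all the slot blocks with precision $r_0/4$.

\smallskip\noindent\emph{Step 2: copying the previous level.}
By the same lemma there is $y_2$ that is $r_{k-1}/4$-close to the orbit of $y_1$ up to time $a$, and follows with precision $r_{k-1}/4$ the blocks of all $(k-1)$-words in $[a,\ell)$. Put $D=-\Psi_{[0,\ell)}(y_2)/\ell$. All but at most $g+N_0$ times of $[0,\ell)$ lie in a slot or in one of these words. Hence (B2) at levels $0$ and $k-1$ gives
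\[
d_{k-1}-e_k\le D\le\delta_{k-1}+(K+1)\delta_{k-1}\delta_0+e_k ,
\]
and therefore
\begin{equation}\label{e.D}
4d_k\le D\le(1+\kappa/4)\delta_{k-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: the tail.}
Put $u=\ell-s-g$ and $c=u-\lfloor D\ell/(4\Lambda)\rfloor$. By \eqref{e.D}, $u-c\ge s$ and $\ell-c\le\delta_{k-1}\ell$, so $b\le c$. Let $f^cy_3\in W^{\uu}_{r_k}(f^cy_2)$ be a point given by (SH). The tail is $[c,u)$.

\smallskip\noindent\emph{Step 4: the synchronising segment.}
By Lemma~\ref{l.q}, the segment $(f^{1-s}q_k,s)$ is $\beta(1/Q)$-tame for large $N_k$. Lemma~\ref{l.concat} gives $z$ that is $r_k$-close to the orbit of $y_3$ up to time $u$, and $r_k$-shadows this segment on $[\ell-s,\ell)$. We assign $(z,\ell)$ to our $k$-word.

\smallskip
Let $y$ follow this block on $[0,\ell)$. Property (B5) is immediate. The orbit of $y$ is $2r_k$-close to that of $y_3$ on $[g,u)$, and $3r_k$-close to that of $y_2$ on $[g,c)$. Since $3r_k+r_{k-1}/4\le r_{k-1}$ and $3r_k+r_{k-1}/4+r_0/4\le r_0$, we obtain:
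\begin{equation}\label{e.follows}
y\text{ follows the slot blocks and the blocks of the $(k-1)$-words in }[a,c).
\end{equation}
This proves (B4). It also proves (B3). Indeed, the slot blocks determine the message, that is, the cuts and the symbols on the zone. The remaining symbols are determined by (B3) at level $k-1$.

\begin{cla}
Properties {\rm(B1)} and {\rm(B2)} hold.
\end{cla}

\begin{proof}
Compare the sums of $y$ and $y_2$. The times in $[0,g)\cup[u,\ell)$ contribute a difference of at most $e_k\ell$, and so do the times in $[g,c)$. Put $\Delta=\Psi_{[c,u)}(y)-\Psi_{[c,u)}(y_2)$. Then $\Delta\le2\Lambda(u-c)\le D\ell/2$. By Step 3 and by (B2) at level $k-1$,
\[
\Psi_{[c,u)}(y)\ge\lambda(u-c)-C(r_k)-e_k\ell,\qquad\Psi_{[c,u)}(y_2)\le6\Lambda N_{k-1},
\]
so $\Delta\ge\kappa D\ell-2e_k\ell$. With \eqref{e.D} we get
\[
d_k\le D/2-2e_k\le-\Psi_{[0,\ell)}(y)/\ell\le(1-\kappa)D+4e_k\le\delta_k,
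\]
which is (B2).

For $g\le j\le c$, \eqref{e.follows} and (B2) at lower levels give $\Psi_{[g,j)}(z)\le6\Lambda N_{k-1}$. For $c<j\le\ell$,
\begin{align*}
\Psi_{[g,j)}(z)&\le\Psi_{[g,c)}(y_2)+e_k\ell+\Lambda(\ell-c)\\
&\le-D\ell+\Lambda g+2\Lambda(\ell-c)+e_k\ell\le-D\ell/2+2e_k\ell<0 .
\end{align*}
Since $S_J\le\Psi_J$, property (B1) holds for large $N_k$.
\end{proof}

\begin{cla}
Property {\rm(B6)} holds.
\end{cla}

\begin{proof}
Note that $e_k\le\lambda/10$. If $W$ lies in a tail, then $S_W\ge\lambda s-C(r_k)-e_ks>\lambda s/2$. If $W$ meets no tail, it splits into the following parts:
\begin{itemize}
\item at most $2g$ times in the gaps before and after a synchronising segment, which contribute at most $2\Lambda g\le\lambda s/5$;
\item a piece of a synchronising segment, which contributes at most $C_k+e_ks$;
\item whole slots and $(k-1)$-words, whose contribution is negative by \eqref{e.follows};
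\item at most three further pieces, each of length at most $3N_{k-1}$.
\end{itemize}
The total is less than $\lambda s/2$ for large $N_k$.
\end{proof}

This completes the proof of Proposition~\ref{p.blocks}.

\section{The embedding. Proof of Proposition~\ref{p.embed}}\label{s.embed}

\subsection{Towers}
Let $B_{-1}$ be the set of non-periodic points of $X$. Choose Borel sets $B_k\subset B_{k-1}$, each maximal among the subsets of $B_{k-1}$ that contain no pair $x,\sigma^jx$ with $0<j<N_k$. To do so, cover $B_{-1}$ by countably many cylinders $U_i$ with $U_i\cap\sigma^jU_i=\emptyset$ for $0<j<N_k$. Then add, for $i=1,2,\dots$, those points of $B_{k-1}\cap U_i$ that do not conflict with points already chosen.

By maximality, the visits of $x\in B_{-1}$ to $B_k$ cut $\ZZ$ into \emph{$k$-intervals} with lengths in $[N_k,3N_k]$. These partitions are nested, so each $k$-interval carries a $k$-word, and hence a $k$-block. Let $I_k(x)$ be the $k$-interval containing $0$. A $k$-interval \emph{survives} if it is kept in the $(k+1)$-interval containing it, the latter is kept in the $(k+2)$-interval containing it, and so on.

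For $k\ge1$ let $Z_k$ be the set of $x$ such that $[-4N_{k-1},4N_{k-1}]$ is not contained in the kept part of $I_k(x)$. Along every orbit, $Z_k$ has upper frequency at most
\[
(K+2)\delta_{k-1}+9N_{k-1}/N_k\le(K+3)\delta_{k-1}.
\]
This bounds $m(Z_k)$ for every non-atomic ergodic $m$. Let $X'$ be the set of $x\in B_{-1}$ each of whose shifts lies in only finitely many $Z_k$. It is Borel and invariant, and $m(X')=1$ by the Borel--Cantelli lemma. If $x\in X'$, then the intervals $I_k(x)$ exhaust $\ZZ$, and for large $k$ all $k$-intervals meeting $[-4N_k,4N_k]$ survive.

\subsection{The map}
If $I_k(x)=[t,t+\ell)$ carries the block $(z,\ell)$, put $\pi_k(x)=f^{-t}z$. The map $\pi_k$ is Borel, and $\pi_k(x)$ follows this block on $I_k(x)$. By repeated use of (B4), $\pi_j(x)$ follows the block of every surviving interval of level $k\le j$ contained in $I_j(x)$.

Let $x\in X'$. For large $k$ the interval $I_k(x)$ survives and $0$ is not among its first $g_k$ elements. Hence $d(\pi_j(x),\pi_k(x))\le r_k$ for $j\ge k$, and $\pi(x)=\lim_k\pi_k(x)$ exists. Since $\pi_k(\sigma x)=f\pi_k(x)$ as soon as $1\in I_k(x)$, the Borel map $\pi$ is equivariant. Following a block is a closed condition, so
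\begin{equation}\label{e.survive}
\pi(x)\text{ follows the block of every surviving interval of }x.
\end{equation}

\begin{cla}
The map $\pi$ is injective.
\end{cla}

\begin{proof}
Let $\pi(x)=\pi(x')=y$. Take $k$ so large that all $k$-intervals of $x$ and of $x'$ meeting $[-4N_k,4N_k]$ survive, and write $s=s_k$, $g=g_k$. Let $v\in[-3N_k,3N_k]$ be such that a $k$-interval of $x$ has the form $[\,\cdot\,,v)$, and put $u=v-s-g$.

The interval $[u-s,u)$ lies in a tail of $x$. By (B6), applied to both $x$ and $x'$, it meets a tail $[c',u')$ of $x'$. Thus $c'<u$ and $u'>u-s$. The interval $[u,u+s)$ meets no tail of $x$, so by (B6) it is not contained in $[c',u')$. Thus $u'<u+s$. It follows that a $k$-interval of $x'$ ends at $v'=u'+s+g$, with $|v-v'|<s$.

If $v<v'$, then by (B5) the point $f^{v-1}y$ is $2r_k$-close both to $q_k$ and to $f^{-(v'-v)}q_k$. This contradicts the second part of (B5). The case $v'<v$ is symmetric, so $v=v'$.

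Exchanging $x$ and $x'$, we see that their $k$-intervals have the same endpoints in $[-3N_k,3N_k]$. So $I_k(x)=I_k(x')$, and (B3) shows that $x$ and $x'$ agree on this interval. Let $k\to\infty$.
\end{proof}

\subsection{Average and support}
Let $m$ be non-atomic and ergodic, and let $\mu=\pi_*m$. For $m$-almost every $x$, the point $\pi(x)$ is generic for $\mu$, and the times outside surviving $k$-intervals have density at most $\sum_{j>k}m(Z_j)\le\eps_k$. By \eqref{e.survive} and (B2),
\[
|\chi(\mu)-\alpha|\le\delta_k+\Lambda\eps_k\qquad\text{for every }k,
\]
so $\chi(\mu)=\alpha$. By (B4) for $k=0$ and the convexity of $\cK$, we have $\dist(\mu,\cK)\le\eps/2+2\eps_0<\eps$.

Finally, the surviving $k$-intervals have positive density. By (B5), at the last time of each of them the orbit of $\pi(x)$ lies in the closed ball of radius $2r_k$ about $q_k$. These balls therefore have positive $\mu$-measure. Every nonempty open set contains one of them, so $\mu$ has full support. \qed

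\section{Robustly transitive diffeomorphisms}\label{s.rt}

\subsection{The class $\cS(M)$ is large}
By \cite[Theorem C]{CP}, in a $C^1$-open and dense set of partially hyperbolic diffeomorphisms with one-dimensional centre, each map has a proper quasi-attractor, or is a transitive Anosov diffeomorphism, or has both strong foliations robustly minimal. The first two cases do not occur in $\RT(M)$. Also, by \cite{BD1,BD2} (see \cite[Section 2]{DGZ}), open and densely in $\RT(M)$ some iterates of $f$ have an unstable and a stable blender-horseshoe. So $\BM(M)$ contains an open and dense subset of $\RT(M)$.

An unstable blender-horseshoe comes with an open family of discs. Each of them contains a point whose forward orbit stays in the domain of the blender, where the centre is uniformly expanded. By (M), a fixed iterate of any $W^{\uu}_1(x)$ contains a disc of this family. This is the first half of (SH), and the second half is symmetric. Thus $\BM(M)\subset\cS(M)$.

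\subsection{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.bern}}
The class $\cS(M)$ is invariant under inversion, which changes the sign of $\chi$. So we may assume $\alpha\le0$.

Combining $\cK_0$ with an ergodic measure of exponent less than $\alpha$, Lemma~\ref{l.rich} gives an $h$-rich set with $h>0$ on which $\chi\equiv\alpha$. Apply Proposition~\ref{p.embed} to a subshift of small positive entropy. Since a Borel injection is an isomorphism onto its image, $H(\alpha)>0$.

Let $h(\mathbf X)<H(\alpha)$. By the Jewett--Krieger theorem \cite{Kr}, $\mathbf X$ is isomorphic to a uniquely ergodic subshift $X$, and $\htop(X)=h(\mathbf X)$. Choose an ergodic $\nu'$ with $\chi(\nu')=\alpha$ and $h(\nu')>h(\mathbf X)$. Let $\nu$ be ergodic with $\chi(\nu)=\alpha$ and $h(\nu)\ge h(\mathbf X)$; for instance $\nu=\nu'$. By Lemma~\ref{l.rich}, for each $t\in(0,1)$ the set $\{(1-t)\nu+t\nu'\}$ is $h$-rich for some $h>h(\mathbf X)$. Proposition~\ref{p.embed} gives the required measures $\mu$, and they converge to $\nu$ as $t,\eps\to0$.

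For the corollary, take Bernoulli shifts as $\mathbf X$. If $h(\nu)>0$, let their entropies increase to $h(\nu)$. If $h(\nu)=0$, take $\nu'$ of positive entropy, apply Proposition~\ref{p.embed} to $(1-t)\nu+t\nu'$ and a Bernoulli shift of entropy $t\,h(\nu')/2$, and let $t,\eps\to0$. \qed

\subsection{Proof of Theorem~\ref{t.borel}}
Again let $\alpha\le0$. Hochman \cite{Hoc} proved that a Borel automorphism without periodic points, whose ergodic measures all have entropy less than that of a mixing subshift of finite type, embeds in this subshift after removal of a set that is null for all invariant probabilities.

Choose mixing subshifts of finite type $X_j$, $j\ge1$, with entropies $h_j$ strictly increasing to $H(\alpha)$, and put $h_0=0$. By the Borel ergodic decomposition, $Y$ splits into invariant Borel sets $Y_j$ carrying exactly the ergodic measures with entropy in $[h_{j-1},h_j)$. Embed $Y_j$ in $X_j$, and then in $M$ by Lemma~\ref{l.rich}(1) and Proposition~\ref{p.embed}. For $i\ne j$ the intersection of the images of $Y_i$ and $Y_j$ carries no ergodic measure, because such a measure would have its entropy in two disjoint intervals. Remove the preimages of these intersections. \qed

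\section{The supremum need not be attained. Proof of Theorem~\ref{t.example}}\label{s.example}

The example is a skew product whose fibre map is a fixed north--south map, except over a thin strip, where a full turn is added. An orbit can cancel its exponent by jumping from the attractor to the repeller. We make the cost of an accurate jump sublinear in the time spent near the fixed points, so that an entropy $h_*$ can be approached. We also make the cost large enough that $h_*$ cannot be reached.

We first choose a small absolute constant $b>0$, and then $L$ large in terms of $b$. The constants $C_1,C_2$ below are absolute.

\subsection{The base}
Let $A$ be a power of $\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)$ acting on $\TT^2$, and let $L$ be its larger eigenvalue. Its eigenvectors are $e_u=(1,\sqrt2)$ and $e_s=(1,-\sqrt2)$. Write $x=(x^1,x^2)$ and $Rx=(-x^1,x^2)$, so that $RAR=A^{-1}$. Let
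\[
B=\{x:|x^1-\tfrac12|<b\},\qquad x^*=e_u/2 .
\]
Then $Rx^*=x^*$ in $\TT^2$. So $x^*$ is homoclinic to $0$, with $A^{-i}x^*=L^{-i}e_u/2$ and $A^ix^*=-L^{-i}e_s/2$. Its orbit meets $B$ only at $x^*$.

We measure length along unstable lines by the variation of $x^1$. The circle $x^1=0$ cuts these lines into \emph{unit arcs}. For a unit arc $\gamma$ put
\[
E_n(\gamma)=A^n\{x\in\gamma:A^ix\notin B\text{ for }0\le i<n\}.
\]
Let $V_n$ be the maximum over $\gamma$ of the number of unit arcs that meet $E_n(\gamma)$, and $G_n$ the maximum of the number of unit arcs contained in it. The sequence $V_n$ is submultiplicative. So $h_*=\lim\frac1n\log V_n$ exists, and $V_n\ge e^{nh_*}$. Each $E_1(\gamma)$ contains at least $(1-2b)L-4$ unit arcs, so $e^{h_*}\ge(1-3b)L\ge\sqrt L$.

\begin{lem}\label{l.G}
$\limsup\frac1n\log G_n\ge h_*$.
\end{lem}

\begin{proof}
Removing $B$ at time $i$ creates at most $V_i$ new components. So $E_n(\gamma)$ has at most $1+\sum_{i<n}V_i$ components, and $V_n\le G_n+2+2\sum_{i<n}V_i$. For $0<z<e^{-h_*}\le1/10$ this gives $\frac79\sum V_nz^n\le\sum G_nz^n+3$. The left side tends to infinity as $z\to e^{-h_*}$.
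\end{proof}

Define, for $n,j\ge0$,
\begin{gather*}
a_n=\max_{i\le n}V_ie^{-ih_*},\qquad w_n=\min\{(1-3b)^{-n},\,La_n/b\},\\
p(j)=\min\big\{j/2,\ 4\log_2\big(w_{2j}(2j+1)^3\big)\big\}.
\end{gather*}
These sequences are nondecreasing, $\log w_n=o(n)$, and $p(j)=o(j)$. For small $b$ we have $4\log_2w_{2j}\le j/4$. Hence
\begin{equation}\label{e.p}
p(j)\ge4\log_2(w_nn^3)-C_1\qquad\text{whenever }2j\ge n\ge1 .
\end{equation}

\subsection{The diffeomorphism}
Let $\varrho(s)$ be the distance from $s\in[0,1]$ to $\Sigma=[0,\frac12-b]\cup\{\frac12\}\cup[\frac12+b,1]$. Fix a smooth $\zeta\colon[0,\infty)\to[0,1]$ that equals $0$ on $[0,\frac18]$ and $1$ on $[\frac14,\infty)$. Define $\theta$ by $\theta(0)=0$ and
\[
\theta'(s)=\frac{c_0}b\sum_{j\ge0}2^{-j/2}\,\zeta\big(2^{p(j)}\varrho(s)/b\big),
\]
where $c_0\in[\frac18,1]$ is chosen so that $\theta(1)=1$. Since $p(j)=o(j)$, the series converges in $C^\infty$. Thus $\theta$ is a smooth circle map of degree one, all of whose derivatives vanish on $\Sigma$. Moreover $0\le\theta'\le4/b$, $\theta(1-s)=1-\theta(s)$, and $\theta(x^1)=0\bmod1$ outside $B$.

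On $[\frac12-b,\frac12+b]$ we have $\theta'\ge2^{-j/2}/(8b)$ outside a set of length $b2^{-p(j)}$. As $p(j)\le j/2$, every subinterval $I$ satisfies
\begin{equation}\label{e.conc}
|\theta(I)|\le2^{2-j}\quad\Longrightarrow\quad|I|\le33\,b\,2^{-p(j)} .
\end{equation}

Let $\xi$ be the diffeomorphism of $\TT=\mathbb R/\ZZ$ given by $\tan\pi\xi(t)=\frac12\tan\pi t$. It has an attractor at $0$ and a repeller at $\frac12$, and $\xi'(t)=2/(1+3\cos^2\pi t)\in[\frac12,2]$. Put
\[
F(x,t)=\big(Ax,\ \xi(t)+\theta(x^1)\big).
\]
We call $t$ the \emph{height}. The map $F$ is partially hyperbolic with vertical centre, and in the flat metric $\varphi=\log\xi'(t)$.

Strong unstable leaves are graphs over unstable lines of $A$. Their slope transforms by $\tau\mapsto(\xi'\tau+\theta')/L$, so it lies in $[0,4/(b(L-2))]\subset[0,1]$. The part of a leaf over a unit arc is again called a unit arc.

Since $\xi(t+\frac12)=\xi^{-1}(t)+\frac12$ and $\theta(-s)=-\theta(s)$, the diffeomorphism
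\[
\Phi(x,t)=\big(Rx,\ \xi(\xi(t)+\theta(x^1))+\tfrac12\big)
\]
satisfies $F\circ\Phi=\Phi\circ F^{-1}$. The Lipschitz constants of $\Phi^{\pm1}$ are bounded in terms of $b$ alone.

\begin{lem}
If $L$ is large, then $F\in\cS(\TT^3)\cap\RT(\TT^3)$.
\end{lem}

\begin{proof}
Along a unit arc, the height of the image is a $(5/b)$-Lipschitz function of $x^1$ that increases by at least $1$. So for every $t_*$ and every small $\eta>0$, the image contains an arc of length $\eta bL/5$ with heights within $\eta$ of $t_*$.

Take $t_*=\frac12$ and $\eta=\frac1{100}$. By nested arcs, every strong unstable disc has an iterate containing a point $P$ whose forward heights all stay within $\frac1{100}$ of $\frac12$. Since $\xi'\ge\frac32$ within $\frac1{10}$ of $\frac12$, this gives the first half of (SH). The conjugacy $\Phi$ gives the second half.

The first observation also shows that strong unstable leaves are $\eta'$-dense, with $\eta'\to0$ as $L\to\infty$. Through $\Phi$ the same holds for strong stable leaves, and their slopes are bounded in terms of $b$. So, for large $L$, every strong stable leaf meets every square $\{(x+se_u,t+\tau):|s|,|\tau|\le\frac1{50}\}$.

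Let $U$ be a nonempty open set. Some iterate of $U$ contains a point $P$ as above, together with a short vertical segment through $P$ and short strong unstable arcs through the points of this segment. Both directions are expanded along the orbit of $P$. Hence some $F^nU$ contains a vertical segment of radius $\frac1{20}$ and the strong unstable arcs of radius $1$ through its points. It therefore contains one of the squares. Thus every strong stable leaf meets $F^nU$, and by invariance of the foliation every such leaf meets $U$. Using $\Phi$ once more, we get (M).

By \cite{PS}, (SH) and (M) imply that the strong stable foliation is robustly minimal, so $F$ is robustly transitive. Its fixed points $(0,0)$ and $(0,\frac12)$ have different indices.
\end{proof}

\subsection{The lower bound}
\begin{lem}\label{l.lower}
$H(0)\ge h_*$.
\end{lem}

\begin{proof}
By Proposition~\ref{p.embed}, it suffices to show that $\cK_0$ is $h$-rich for every $h\in(0,h_*)$. Fix a small $\eps>0$, a large $m$ with $G_m\ge e^{m(h_*-\eps)}$, and a unit arc $\gamma\subset\TT^2$ realising $G_m$.

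Each unit arc in $E_m(\gamma)$ has a subarc $\frac18\le x^1\le\frac38$. For large $L$, its image crosses the stable segment $\{se_s:|s|\le\frac14\}$. We obtain a set $E\subset\gamma$ of $G_m$ points whose forward orbits avoid $B$ and lie in this segment at time $m+1$. Any two of them are at distance in $[1/L,1]$ along an unstable line at some time in $[0,m]$. So $E$ is $(m+1,\rho)$-separated, with $\rho$ independent of $m$.

Let $k=\lceil\eps m\rceil$ and $n=m+2k+1$. For $y,y'\in E$ consider the sequence
\[
y,\dots,A^{m+k}y,\quad A^{-k}x^*,\dots,A^kx^*,\quad A^{-(m+k)}Ry',\dots,Ry',
\]
indexed by $[-n,n]$. It is a pseudo-orbit with two jumps of size $O(L^{-k})$, so it is $O(L^{-k})$-shadowed by an orbit $(x_i)$. The pseudo-orbit lies outside $B$ except at time $0$, where $x^1=\frac12$. As $\theta$ is infinitely flat on $\Sigma$ and $k$ is proportional to $n$, for large $m$ the value $\theta(x_i^1)$ is $8^{-n}$-close to $0$ for $i\ne0$, and to $\frac12$ for $i=0$.

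Start at time $-n$ with height $0$. Since $\xi$ is $2$-Lipschitz, the heights stay $2^{-n}$-close to $0$ up to time $0$, and to $\frac12$ from time $1$ to time $n$. So $\varphi$ is close to $-\log2$ on the first half of the segment and to $\log 2$ on the second half. The segment is thus $o(1)$-tame and has total sum $o(n)$.

We have found $G_m^2$ such segments, and they are $(2n+1,\rho/2)$-separated. If $\eps$ is small, then $G_m^2\ge e^{h(2n+1)}$.
\end{proof}

\subsection{The upper bound}
Let $\widehat B=B\times\TT$, and let $|t|_*$ be the distance from $t$ to $\{0,\frac12\}$. For $P\in\widehat B$ let $n=n(P)$ be the first return time to $\widehat B$, and let $t_1$ be the height of $FP$. Let $j=j(P)$ and $j^*=j^*(P)$ be the largest integers in $[0,n]$ such that
\[
|t_1|_*\le2^{-j},\qquad|\xi^n(t_1)|_*\le2^{-j^*}.
\]
We have $|t|_*\le|\cot\pi t|/\pi$ and $|\xi^n(t)|_*\le2^{-n}|\tan\pi t|/\pi$. So $|t_1|_*\,|\xi^n(t_1)|_*\le2^{-n}/\pi^2$, and
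\begin{equation}\label{e.jj}
\max\{j,j^*\}\ge n/2 .
\end{equation}

\begin{lem}\label{l.count}
Let $\gamma$ be a unit arc of $F$, $n\ge1$ and $0\le j\le n$. The $F^n$-image of the set of $P\in\gamma\cap\widehat B$ with $n(P)=n$ and $|t_1|_*\le2^{1-j}$ meets at most $C_2\,b\,w_n2^{-p(j)/2}e^{nh_*}$ unit arcs.
\end{lem}

\begin{proof}
Along $\gamma$, the height $t_1$ is the sum of $\theta$ and another nondecreasing function, and it increases by at most $3$. So the set in question is covered by boundedly many intervals on which $\theta$ varies by at most $2^{2-j}$. By \eqref{e.conc} we may take these intervals of length $\Delta=33\,b\,2^{-p(j)}$. Note that $L^{-n}\le\Delta\le1$.

We bound the contribution of one interval in two ways. Its $n$-th image meets at most
\[
3\Delta L^n\le3\Delta(1-3b)^{-n}e^{nh_*}
\]
unit arcs. Next, let $i\ge1$ be minimal with $\Delta L^i\ge1$. The $i$-th image meets at most $L+2$ unit arcs, and our points avoid $\widehat B$ at the times in $[i,n)$. Since $e^{-ih_*}\le L^{-i/2}\le\Delta^{1/2}$, the contribution is at most
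\[
(L+2)V_{n-i}\le2La_n\Delta^{1/2}e^{nh_*}.
\]
The smaller of the two bounds gives the lemma.
\end{proof}

Put $u(n,j)=\log\big(4C_2\,b\,w_nn^32^{-p(j)/2}\big)$. The bound of Lemma~\ref{l.count} then reads $e^{nh_*+u(n,j)}/(4n^3)$. By \eqref{e.p} and \eqref{e.jj}, for every returning $P\in\widehat B$,
\begin{equation}\label{e.neg}
u(n,j)+u(n,j^*)\le2\log(4C_2b)+C_1<0,
\end{equation}
provided that the absolute constant $b$ was chosen small enough.

\begin{lem}\label{l.upper}
If $\mu$ is ergodic and $\chi(\mu)=0$, then $\mu(\widehat B)>0$ and
\[
h(\mu)\le h_*+\int_{\widehat B}u(n(P),j(P))\,d\mu(P).
\]
\end{lem}

\begin{proof}
If $\mu(\widehat B)=0$, the heights evolve under $\xi$. Then $\mu$ lives at height $0$ or $\frac12$, and $\chi(\mu)=\pm\log2$. So $\mu(\widehat B)>0$. The integral, which we call $U$, is finite by Kac's lemma, because $|u(n,j)|=O(n)$.

Call $P\in\widehat B$ \emph{typical} if it returns infinitely often and the following holds as $N\to\infty$ along its return times. If $(n_1,j_1),\dots,(n_r,j_r)$ are the labels of its excursions up to time $N=\sum n_i$, then
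\[
\sum_iu(n_i,j_i)=(U+o(1))N,\qquad\max_in_i=o(N),\qquad\max_{l\le N}|S_l(P)|=o(N).
\]
By Birkhoff's theorem, almost every point of $\widehat B$ is typical.

Fix $\eps>0$ and a unit arc $\gamma\subset\TT^2$. Since slopes are at most $1$, for each $N$ there are $O(e^{4\eps N})$ unit arcs of $F$ over $\gamma$ such that every point of $\gamma\times\TT$ is at vertical distance at most $e^{-2\eps N}$ from one of them. Let $P\in\gamma\times\TT$ be typical, let $N$ be a large return time, and let $P'$ be such a nearby point in the fibre of $P$.

While the vertical distance between the two orbits is small, after $l$ steps it has grown by a factor of at most $e^{S_l(P)+\eps l/2}$. By induction it stays below $e^{-\eps N}$ up to time $N$. The point $P'$ has the same return times as $P$. As $j_i=o(N)$, in its $i$-th excursion it satisfies $|t_1|_*\le2^{1-j_i}$.

Apply Lemma~\ref{l.count} to each excursion in turn. Given the initial arc and the labels, the number of unit arcs that can contain $F^NP'$ is at most
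\[
e^{N(h_*+U+\eps)}\prod_i\frac1{4n_i^3}.
\]
Since $\sum_{n\ge1}(n+1)/(4n^3)<1$, the sum of these products over all finite sequences of labels is finite. Hence for each $N$ there is a family of $O(e^{N(h_*+U+5\eps)})$ subintervals of $\gamma$ of length $L^{-N}$, such that the projection of every typical point over $\gamma$ is covered for infinitely many $N$. So these projections, if there are any, form a set of Hausdorff dimension at most $(h_*+U)/\log L$.

Let $\bar\mu$ be the projection of $\mu$ to $\TT^2$. The fibre maps are circle homeomorphisms, so $h(\bar\mu)=h(\mu)$. By \cite{LY}, the conditional measures of $\bar\mu$ on unstable lines have dimension $h(\bar\mu)/\log L$. The projection of the typical points has positive $\bar\mu$-measure, so it meets some unit arc in a nonempty set of at least this Hausdorff dimension. The lemma follows.
\end{proof}

\subsection{End of the proof}
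Let $\mu$ be ergodic and nonhyperbolic. Then $\Phi_*\mu$ is also ergodic and nonhyperbolic for $F$, with the same entropy. If $P\in\widehat B$ has return time $n$, then $\Phi(F^nP)$ lies in $\widehat B$ and has return time $n$. Its image $\Phi(F^{n-1}P)$ has height $\xi^n(t_1)+\frac12$, so its label is $j^*(P)$.

The first return map preserves $\mu|_{\widehat B}$. Hence Lemma~\ref{l.upper}, applied to $\Phi_*\mu$, gives the same inequality for $\mu$ with $j^*$ in place of $j$. Adding the two inequalities and using \eqref{e.neg}, we obtain
\[
2h(\mu)\le2h_*+\int_{\widehat B}\big(u(n,j)+u(n,j^*)\big)\,d\mu<2h_* .
\]
Together with Lemma~\ref{l.lower}, this shows that $H(0)=h_*$ and that no nonhyperbolic ergodic measure attains this value. \qed

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002).

\bibitem{BBD} J.~Bochi, Ch.~Bonatti and L.~J.~D\'\i az, Robust criterion for the existence of nonhyperbolic ergodic measures, \emph{Comm. Math. Phys.} 344 (2016).

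\bibitem{BD1} Ch.~Bonatti and L.~J.~D\'\i az, Robust heterodimensional cycles and $C^1$-generic dynamics, \emph{J. Inst. Math. Jussieu} 7 (2008).

\bibitem{BD2} Ch.~Bonatti and L.~J.~D\'\i az, Abundance of $C^1$-robust homoclinic tangencies, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{BDB} Ch.~Bonatti, L.~J.~D\'\i az and J.~Bochi, A criterion for zero averages and full support of ergodic measures, \emph{Mosc. Math. J.} 18 (2018).

\bibitem{BDK} Ch.~Bonatti, L.~J.~D\'\i az and D.~Kwietniak, Robust existence of nonhyperbolic ergodic measures with positive entropy and full support, arXiv:1810.02384.

\bibitem{Bur} D.~Burguet, Topological and almost Borel universality for systems with the weak specification property, arXiv:1901.00666.

\bibitem{CM} N.~Chandgotia and T.~Meyerovitch, Borel subsystems and ergodic universality for compact $\ZZ^d$-systems via specification and beyond, arXiv:1903.05716.

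\bibitem{CD} C.~Crispim and L.~J.~D\'\i az, Denseness of zero entropy aperiodic ergodic measures, arXiv:2603.28398.

\bibitem{CP} S.~Crovisier and R.~Potrie, Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms, arXiv:2607.04496.

\bibitem{DGR1} L.~J.~D\'\i az, K.~Gelfert and M.~Rams, Variational principle for nonhyperbolic ergodic measures: skew products and elliptic cocycles, arXiv:2104.11638.

\bibitem{DGR2} L.~J.~D\'\i az, K.~Gelfert and M.~Rams, Loosely Bernoulli zero exponent measures for elliptic matrix cocycles, arXiv:2311.09351.

\bibitem{DGRZ} L.~J.~D\'\i az, K.~Gelfert, M.~Rams and J.~Zhang, Full flexibility of entropies among ergodic measures for partially hyperbolic diffeomorphisms, arXiv:2505.03079.

\bibitem{DGS} L.~J.~D\'\i az, K.~Gelfert and B.~Santiago, Weak$^*$ and entropy approximation of nonhyperbolic measures: a geometrical approach, arXiv:1804.05913.

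\bibitem{DGZ} L.~J.~D\'\i az, K.~Gelfert and J.~Zhang, The amount of nonhyperbolicity for partially hyperbolic diffeomorphisms, arXiv:2405.12051.

\bibitem{GIKN} A.~Gorodetski, Yu.~Ilyashenko, V.~Kleptsyn and M.~Nalsky, Nonremovability of zero Lyapunov exponents, \emph{Funktsional. Anal. i Prilozhen.} 39 (2005).

\bibitem{Gou} N.~Gourmelon, Adapted metrics for dominated splittings, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Hoc} M.~Hochman, Isomorphism and embedding of Borel systems on full sets, \emph{Acta Appl. Math.} 126 (2013).

\bibitem{Hof} F.~Hofbauer, Examples for the nonuniqueness of the equilibrium state, \emph{Trans. Amer. Math. Soc.} 228 (1977).

\bibitem{Ka} A.~Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980).

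\bibitem{KN} V.~Kleptsyn and M.~Nalsky, Stability of the existence of nonhyperbolic measures for $C^1$-diffeomorphisms, \emph{Funktsional. Anal. i Prilozhen.} 41 (2007).

\bibitem{Kr} W.~Krieger, On unique ergodicity, \emph{Proc. Sixth Berkeley Symposium}, Vol.~II, 1972.

\bibitem{LY} F.~Ledrappier and L.-S.~Young, The metric entropy of diffeomorphisms II, \emph{Ann. of Math.} 122 (1985).

\bibitem{PS} E.~Pujals and M.~Sambarino, A sufficient condition for robustly minimal foliations, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem{QS} A.~Quas and T.~Soo, Ergodic universality of some topological dynamical systems, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{YZ} D.~Yang and J.~Zhang, Non-hyperbolic ergodic measures and horseshoes in partially hyperbolic homoclinic classes, arXiv:1803.06572.

\end{thebibliography}

\end{document}
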